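\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathscr P_2}
\newcommand{\EE}{\mathscr E}
\newcommand{\tE}{\tilde{\mathscr E}}
\newcommand{\D}{\mathscr D}
\newcommand{\FC}{\mathscr FC_b^2}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Ornstein--Uhlenbeck Dirichlet Form on Wasserstein Space:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ren and Wang constructed an Ornstein--Uhlenbeck (OU) Dirichlet form on the
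Wasserstein space $\PP$, and showed that it satisfies the log-Sobolev inequality
and has a compact, hypercontractive semigroup. We give a short proof of their
theorem. Its non-classical part is a chain rule for the intrinsic derivative,
previously obtained through Lions differentiability, isomorphisms of measure
spaces and a regularization by noise. We deduce it directly from the fact that
finitely many particles moving at constant velocities collide only finitely often.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main result of Ren and
Wang \cite[Theorem 3.2]{RW}. That result is restated as Theorem \ref{T} below,
with the same hypotheses, conclusions and constants.

Denote by $\PP$ the set of Borel probability measures $\mu$ on $\R^d$ with
$\mu(|\cdot|^2)<\infty$, where $\mu(f):=\int f\,\dd\mu$. It carries the metric
$$\W_2(\mu,\nu):=\inf\big\{(\mathbb E|X-Y|^2)^{1/2}:\ X\sim\mu,\ Y\sim\nu\big\}.$$
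The tangent space at $\mu$ is $T_\mu:=L^2(\R^d\to\R^d,\mu)$, and $D$ stands for
the intrinsic derivative, which originates in \cite{AKR}. We begin with an account
of earlier work.

A diffusion whose square field is given by the Wasserstein gradient was built by
von Renesse and Sturm \cite{vRS} over a one-dimensional base space. Over $\R^d$,
Ren and Wang \cite{RW} fix $\mu_0\in\PP$ and push a Gaussian measure on
$T_{\mu_0}$, together with its OU form, forward by
$$\Psi:T_{\mu_0}\to\PP,\qquad \Psi(h):=\mu_0\circ h^{-1}.$$
This is an image structure in the sense of \cite[Section V.1.3]{BH}.
Quasi-regularity and a heat kernel estimate were later proved in \cite{RWW}, and
related processes were studied in \cite{RRWW,GW}.

Next, what identifies the image form as a gradient form on $\PP$ is the chain rule
\begin{equation}\label{CR}
\nabla(f\circ\Psi)(h)=Df(\Psi(h))\circ h,\qquad f\in C_b^1(\PP),\ h\in T_{\mu_0}.
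\end{equation}
Here lies the difficulty of the theorem. The derivative $D$ only sees perturbations
$h+\vv\,\phi\circ h$, under which all mass at one point moves together. The gradient
$\nabla$ sees every perturbation $h+\vv v$, and these may split mass. In \cite{RW},
formula \eqref{CR} is reached in three steps.
\begin{enumerate}
\item[(i)] Intrinsic differentiability is upgraded to $L$-differentiability by a
uniform integrability argument \cite[Proposition 2.1]{RW}.
\item[(ii)] When $\Psi(h)$ has no atoms, $v$ is turned into a vector field by
measure-preserving bijections that approximate $h$. These come from the isomorphism
theorem for atomless Polish probability spaces
\cite[Lemma 2.2 and Theorem 2.1(1)]{BRW}.
\item[(iii)] Atoms are removed by adding an independent noise, which is then sent
to zero \cite[Theorem 2.1(2)]{BRW}.
\end{enumerate}
The later papers \cite{RWW,GW} make the outcome of (i) part of the definition of
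$C_b^1(\PP)$. Formula \eqref{CR} appears in \cite[Lemma 3.2]{RWW}, and is quoted
from the above sources in \cite[proof of Lemma 2.1]{GW}.

In this note we dispense with all three steps. Instead of removing atoms, we reduce
to measures made of finitely many atoms. If $h$ and $v$ take finitely many values,
then $t\mapsto\Psi(h+tv)$ describes finitely many particles in uniform motion.
Except at finitely many collision times, velocity is a function of position, and
the derivative in $t$ is given by the very definition of $D$.

Discrete measures have served similar purposes before. Cavagnari, Savar\'e and
Sodini \cite[Section 6]{CSS} cut the linear interpolation of discrete measures into
finitely many geodesics, and study its collisions, in their work on dissipativity
along arbitrary couplings. The collision idea should be credited to that work. Wu
and Zhang \cite{WZ} use discrete random variables for the converse problem, namely
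the structure of the gradient of a lift $f\circ\Psi$ already known to be $C^1$. The
lift itself is due to Lions \cite{Card}. The transfer of properties from
$T_{\mu_0}$ to $\PP$ follows \cite{RW,BH}. Our contribution is the direct proof of
\eqref{CR}. With it, the theorem needs no previous result on analysis over $\PP$,
only classical facts on Gaussian measures and Dirichlet forms.

Section 2 proves the chain rule. Section 3 collects the Gaussian facts, and then
states and proves the theorem.

\section{Intrinsic derivative and chain rule}

We work with the function class of \cite[Definition 2.1]{RW}.

\begin{defn}
A bounded continuous function $f$ on $\PP$ belongs to $C_b^1(\PP)$ if there is a
bounded continuous map $\PP\times\R^d\ni(\mu,x)\mapsto Df(\mu)(x)\in\R^d$ such that
\begin{equation}\label{D}
\lim_{\vv\downarrow0}\frac{f(\mu\circ(id+\vv\phi)^{-1})-f(\mu)}{\vv}
=\la Df(\mu),\phi\ra_{T_\mu},\qquad \mu\in\PP,\ \phi\in T_\mu.
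\end{equation}
\end{defn}

Applying \eqref{D} to $-\phi$ shows that the limit is in fact two-sided.

Fix $\mu_0\in\PP$ and write $H:=T_{\mu_0}$, with inner product $\la\cdot,\cdot\ra$
and norm $\|\cdot\|$. Any $h,k\in H$ are random variables on $(\R^d,\mu_0)$ with
laws $\Psi(h),\Psi(k)$, so
\begin{equation}\label{Lip}
\W_2(\Psi(h),\Psi(k))\le\|h-k\|.
\end{equation}
By $C_b^1(H)$ we mean the bounded functions on $H$ whose Fr\'echet gradient exists
and is bounded and continuous.

\begin{prp}\label{P}
If $f\in C_b^1(\PP)$, then $f\circ\Psi\in C_b^1(H)$ and \eqref{CR} holds.
\end{prp}

\begin{proof}
Put $u:=f\circ\Psi$ and $U(h):=Df(\Psi(h))\circ h$. The function $u$ is bounded,
and continuous by \eqref{Lip}. The map $U:H\to H$ is bounded. It is also continuous:
if $h_n\to h$ in $H$, every subsequence has a further subsequence converging
$\mu_0$-a.e., and along it $U(h_n)\to U(h)$ by \eqref{Lip}, the continuity of $Df$
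and bounded convergence. Hence it suffices to prove
\begin{equation}\label{FTC}
u(h+v)-u(h)=\int_0^1\la U(h+tv),v\ra\,\dd t,\qquad h,v\in H,
\end{equation}
since the right side is $\la U(h),v\ra+o(\|v\|)$.

Both sides of \eqref{FTC} are continuous in $(h,v)$, so we may assume that $(h,v)$
takes finitely many distinct values $(x_1,v_1),\dots,(x_n,v_n)$. For $i\ne j$, the
equation $x_i+tv_i=x_j+tv_j$ has at most one solution $t$. So, for all but finitely
many $t$, the points $x_i+tv_i$ are distinct. Fix such a $t$, and define
$\phi(x_i+tv_i):=v_i$ and $\phi:=0$ elsewhere. Then $k:=h+tv$ satisfies
$v=\phi\circ k$, whence
$$\Psi(k+\vv v)=\Psi(k)\circ(id+\vv\phi)^{-1},\qquad \vv\in\R.$$
By \eqref{D},
$$\frac{\dd}{\dd t}u(h+tv)=\la Df(\Psi(k)),\phi\ra_{T_{\Psi(k)}}=\la U(h+tv),v\ra.$$
Both $u(h+tv)$ and $\la U(h+tv),v\ra$ are continuous in $t\in[0,1]$. Integrating
between consecutive exceptional times gives \eqref{FTC}.
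\end{proof}

\begin{rem}
Neither of the following comments is used later.
\begin{enumerate}
\item[(1)] The measure $\mu_0\in\PP$ above is arbitrary. Taking $\mu_0=\mu$ and
$h=id$ gives
$$f(\mu\circ(id+\phi)^{-1})=f(\mu)+\la Df(\mu),\phi\ra_{T_\mu}+o(\|\phi\|_{T_\mu}).$$
Thus the $L$-differentiability of $f\in C_b^1(\PP)$, which is step (i), comes out
as a consequence.
\item[(2)] The reduction to finitely many values matters. The proof of
\cite[Proposition 2.1]{RW} uses, for general $\mu$, $\phi$ and $s\in[0,1]$, the
identity
$$\mu\circ(id+(s+\vv)\phi)^{-1}
=\big(\mu\circ(id+s\phi)^{-1}\big)\circ(id+\vv\phi_s)^{-1},$$
where $\phi_s\circ(id+s\phi)$ is the conditional expectation of $\phi$ given
$id+s\phi$. The second moments of the two sides differ by
$\vv^2\mu(|\phi-\phi_s\circ(id+s\phi)|^2)$. So the identity requires $\phi$ to be a
function of $id+s\phi$. This fails for every $s>\frac12$ if $\mu$ is uniform on
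$[-1,1]$ and $\phi(x)=-2|x|$. By (1), the conclusion of that proposition is
nevertheless correct for $f\in C_b^1(\PP)$.
\end{enumerate}
\end{rem}

\section{Ornstein--Uhlenbeck form on Wasserstein space}

From now on $\mu_0$ is absolutely continuous, as in \cite{RW}. Let $Q$ be a
self-adjoint operator in $H$ with an orthonormal eigenbasis $\{h_n\}_{n\ge1}$ and
eigenvalues
$$0<q_1\le q_2\le\cdots,\qquad \sum_{n\ge1}q_n^{-1}<\infty.$$
Let $G=G_Q$ be the Gaussian measure on $H$ under which the coordinates
$\xi_n(h):=\la h,h_n\ra$ are independent and centred, with variances $q_n^{-1}$.

\subsection{OU form on the tangent space}

Let $\FC$ consist of the functions $F(\xi_1,\dots,\xi_n)$ with $n\ge1$ and
$F\in C_b^2(\R^n)$. The classical OU Dirichlet form $(\tE,\D(\tE))$ is the closure
in $L^2(G)$ of
\begin{equation}\label{tE}
\tE(u,w):=G\big(\la\nabla u,\nabla w\ra\big),\qquad u,w\in\FC,
\end{equation}
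see \cite{MR,Bog}. Its generator is denoted by $(\tilde L,\D(\tilde L))$. We quote
two theorems of Gross, both of which are also quoted in \cite{RW}.

\begin{enumerate}
\item[(G1)] \emph{Gaussian log-Sobolev inequality} \cite{G1}. We have
$$G(u^2\log u^2)\le\frac2{q_1}\tE(u,u),\qquad u\in\D(\tE),\ G(u^2)=1.$$
On $\FC$ this is the inequality with constant $2$ for the standard Gaussian measure
on $\R^n$, after rescaling the coordinates. It passes to the closure by Fatou's
lemma.

\item[(G2)] \emph{Consequences of a log-Sobolev inequality} (\cite{G1,G2}; see also
\cite[Section 6.1]{DS} and \cite[Chapter 5]{W}). Let $(\EE,\D(\EE))$ be a
conservative symmetric Dirichlet form on $L^2(m)$, where $m$ is a probability
measure, and let $P_t$ be its semigroup. Suppose that
$m(f^2\log f^2)\le c\,\EE(f,f)$ for all $f\in\D(\EE)$ with $m(f^2)=1$. Then, for
$t\ge0$ and $p>1$, $P_t$ is a contraction from $L^p(m)$ to
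$L^{1+(p-1)\e^{4t/c}}(m)$, and
$$m\big((P_tf)\log P_tf\big)\le\e^{-4t/c}\,m(f\log f),\qquad f\ge0,\ m(f)=1.$$
\end{enumerate}

The next lemma is standard as well. We include its proof for completeness.

\begin{lem}\label{L}
\begin{enumerate}
\item[$(1)$] Bounded Lipschitz functions on $H$ belong to $\D(\tE)$, and
$\tE(u,u)=G(\|\nabla u\|^2)$ for $u\in C_b^1(H)$.
\item[$(2)$] The set $\{u\in\D(\tE):\ G(u^2)+\tE(u,u)\le1\}$ is totally bounded in
$L^2(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\pi_n$ be the orthogonal projection onto
$H_n:=\mathrm{span}\{h_1,\dots,h_n\}$, and let $\rho_n$ be a smooth probability
density on $H_n$ supported in $\{\|z\|\le1/n\}$. For $u$ bounded and Lipschitz, set
$$u_n(h):=\int_{H_n}u(\pi_nh+z)\rho_n(z)\,\dd z.$$
Then $u_n\in\FC$, $\|\nabla u_n\|\le\mathrm{Lip}(u)$, and $u_n\to u$ pointwise and
boundedly. An $L^2$-limit of functions of bounded energy lies in the domain of a
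closed form \cite[Lemma I.2.12]{MR}, so $u\in\D(\tE)$. If $u\in C_b^1(H)$, then also
$$\nabla u_n(h)=\int_{H_n}\pi_n\nabla u(\pi_nh+z)\rho_n(z)\,\dd z
\longrightarrow\nabla u(h)$$
pointwise and boundedly. Hence $u_n\to u$ in the form norm, and
$\tE(u,u)=G(\|\nabla u\|^2)$.

(2) Let $p_k$ be the orthonormal Hermite polynomials for the standard Gaussian
measure on $\R$. The products $e_\alpha:=\prod_np_{\alpha_n}(\sqrt{q_n}\,\xi_n)$,
indexed by finitely supported sequences $\alpha$ of nonnegative integers, form an
orthonormal basis of $L^2(G)$. Since $xp_k-p_k'=\sqrt{k+1}\,p_{k+1}$, integration by
parts gives
$$G\big(e_\alpha\la\nabla u,h_n\ra\big)
=\sqrt{q_n(\alpha_n+1)}\;G(e_{\alpha+\delta_n}u),\qquad u\in\FC,$$
where $\delta_n$ is the $n$-th unit sequence. Put
$\lambda_\alpha:=\sum_n\alpha_nq_n$. By Parseval's identity on $\FC$, followed by
Fatou's lemma,
$$\sum_\alpha\lambda_\alpha\,G(e_\alpha u)^2\le\tE(u,u),\qquad u\in\D(\tE).$$
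So, for every $R>0$, the bounded set in (2) lies within distance $R^{-1/2}$ of
$\mathrm{span}\{e_\alpha:\lambda_\alpha\le R\}$. This space is finite-dimensional
because $q_1>0$ and $q_n\to\infty$.
\end{proof}

\subsection{OU form on $\PP$}

\begin{defn}[\cite{RW}]
Let $N=N_{\mu_0,Q}:=G\circ\Psi^{-1}$, and set
\begin{align*}
&\D(\EE):=\{f\in L^2(N):\ f\circ\Psi\in\D(\tE)\},\\
&\EE(f,g):=\tE(f\circ\Psi,g\circ\Psi),\qquad f,g\in\D(\EE).
\end{align*}
\end{defn}

\begin{thm}[{\cite[Theorem 3.2]{RW}}]\label{T}
\begin{enumerate}
\item[$(1)$] $(\EE,\D(\EE))$ is a conservative symmetric Dirichlet form on $L^2(N)$.
Its domain contains $C_b^1(\PP)$, and
\begin{equation}\label{A}
\EE(f,g)=\int_{\PP}\la Df(\mu),Dg(\mu)\ra_{T_\mu}\,N(\dd\mu),
\qquad f,g\in C_b^1(\PP).
\end{equation}
It satisfies the log-Sobolev inequality
\begin{equation}\label{LS}
N(f^2\log f^2)\le\frac2{q_1}\EE(f,f),\qquad f\in\D(\EE),\ N(f^2)=1.
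\end{equation}
\item[$(2)$] Its generator $(L,\D(L))$ has purely discrete spectrum. If
$f\in L^2(N)$ and $f\circ\Psi\in\D(\tilde L)$, then $f\in\D(L)$ and
$$Lf(\mu)=G\big(\tilde L(f\circ\Psi)\,\big|\,\Psi=\mu\big)
\quad\text{for $N$-a.e. }\mu.$$
\item[$(3)$] For $t>0$, the operator $P_t:=\e^{tL}$ is compact in $L^2(N)$. Moreover,
for $t\ge0$,
\begin{align*}
&N\big((P_tf)\log P_tf\big)\le\e^{-2q_1t}N(f\log f),\qquad f\ge0,\ N(f)=1,\\
&\|P_t\|_{L^p(N)\to L^{p_t}(N)}\le1,\qquad p>1,\ p_t:=1+(p-1)\e^{2q_1t}.
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Write $Jf:=f\circ\Psi$. The law of $f$ under $N$ is the law of $Jf$ under $G$. In
particular $J:L^2(N)\to L^2(G)$ is a linear isometry. Its adjoint is
$J^*u(\mu)=G(u\,|\,\Psi=\mu)$, by the definition of conditional expectation.

(1) As on any metric space, bounded Lipschitz functions are dense in $L^2(N)$. They
lie in $\D(\EE)$ by \eqref{Lip} and Lemma \ref{L}(1), so $\EE$ is densely defined.
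It is closed because $\tE$ is closed and $J$ is continuous. It is Markovian and
conservative because $\tE$ is, and because $J(f^+\wedge1)=(Jf)^+\wedge1$ and $J1=1$.
Inequality \eqref{LS} is (G1) for $u=Jf$.

If $f\in C_b^1(\PP)$, Proposition \ref{P} and Lemma \ref{L}(1) give $f\in\D(\EE)$ and
$$\EE(f,f)=\int_H\|Df(\Psi(h))\circ h\|^2\,G(\dd h)
=\int_{\PP}\|Df(\mu)\|_{T_\mu}^2\,N(\dd\mu).$$
Polarization yields \eqref{A}.

(2) The isometry $J$ maps $\{f\in\D(\EE):N(f^2)+\EE(f,f)\le1\}$ into the totally
bounded set of Lemma \ref{L}(2). So $\D(\EE)$ embeds compactly in $L^2(N)$. This is
equivalent to $L$ having purely discrete spectrum \cite[Theorem XIII.64]{RS}. If
$Jf\in\D(\tilde L)$, then $f\in\D(\EE)$ and
$$\EE(f,g)=-G\big((\tilde LJf)\,Jg\big)=-N\big((J^*\tilde LJf)\,g\big),
\qquad g\in\D(\EE).$$
That is, $f\in\D(L)$ and $Lf=J^*\tilde LJf$.

(3) By (2), $L^2(N)$ has an orthonormal basis of eigenfunctions of $-L$, and only
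finitely many eigenvalues, counted with multiplicity, lie below any given level.
Hence $\e^{tL}$ is compact for $t>0$. The two estimates follow from \eqref{LS} and
(G2) with $c=2/q_1$.
\end{proof}

\end{document}
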